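\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Rmax}{\mathcal{R}^{\max}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\smin}{\hat{s}_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\JG}{J^{\mathrm{GR}}}
\newcommand{\POS}{\textsc{POS}}

\title{Optimal regret for group fairness in dynamic refugee assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
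In the model of Freund, Lykouris, Paulson, Sturt and Weng, $T$ refugees arrive one at a time and are assigned to capacitated locations. Overall employment should be nearly optimal, and each of $G$ groups, however small, should nearly meet a requirement that is set in hindsight. Their algorithm has regret $\tilde O(T^{-1/2})$ under a slackness assumption; without it, their analysis gives $T^{-\beta}$ for $\beta<1/7.2$. We determine the optimal worst-case regret up to universal constants. For fairness rules with sensitivity $\chi$, smallest capacity $s$, failure probability $\delta$ and no slackness, it is of order
\[
\left(\frac{\chi^2G\ln(G/\delta)}{s}\right)^{1/3}+\frac{G}{\delta s}.
\]
We also give matching upper and lower bounds for every level of slackness up to a constant. The cube root is unavoidable already for the Proportionally Optimized fairness rule with two locations, whereas the Random fairness rule admits a square-root rate without slackness. Our upper bounds do not depend on the number of locations and allow the groups to overlap.
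\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a resettled refugee finds work depends heavily on where they are placed. Resettlement agencies therefore use predicted employment probabilities to assign arriving cases to locations with limited capacity \cite{BFH18,AGP24,BP24}. An assignment that is good on average can still be bad for the refugees of one nationality or age bracket. Freund, Lykouris, Paulson, Sturt and Weng \cite{FLPSW} address this by letting a policy maker choose a \emph{fairness rule}, which looks at the full year of arrivals and prescribes a minimum average outcome for each group. An online algorithm is judged by its \emph{maximum regret}: the larger of its loss in overall employment and the worst shortfall of any group.

Groups in their data can consist of a single case, so the guarantees of most interest are \emph{distribution-independent}, that is, uniform over group sizes. The main theorem of \cite{FLPSW} gives such a guarantee for their algorithm \textsc{Conservative Bid Price Control} (\textsc{CBP}). Suppose that the rule has sensitivity $\chi$ and slackness $\eps>0$ (both are defined in Section~\ref{sec:model}), and that each of the $M$ locations has capacity at least $s=\smin T$. Then, with probability $1-O(G\delta)$, the maximum regret of \textsc{CBP} is
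\begin{equation}\label{eq:old}
O\!\left(\frac{\chi\ln(T/\delta)}{\smin\,\eps}\sqrt{\frac GT}+\chi\delta\right),
\qquad\text{provided that}\quad T\ge\frac{2^{52}\chi^{7.2}(M+G)^{2.6}}{\smin^3\,\eps^{7.2}\,\delta^{2.6}}
\end{equation}
\cite[Section 5.2 and Appendix F.1]{FLPSW}. Without slackness they obtain regret $T^{-\beta}$ for $\beta<1/7.2$ \cite[Appendix F.4]{FLPSW}, while their lower bound is of order $T^{-1/2}$. We know of no later improvement. This leaves open the right exponent, whether slackness is needed for a square-root rate, and how the regret depends on the remaining parameters.

\subsection{Our contributions}

\paragraph{The optimal regret.}
We show that regret at most $r$ can be guaranteed with probability $1-\delta$ when the smallest capacity exceeds a universal constant times
\begin{equation}\label{eq:S}
S\;=\;\underbrace{\frac{\chi^2G\ln(1/\delta)}{r^2(r+\eps)}}_{S_1}\;+\;\underbrace{\frac{\chi^2G\ln G}{r(r+\eps)^2}}_{S_2}\;+\;\underbrace{\frac{G}{\delta\,(r+\eps^2/\chi^2)}}_{S_3}
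\end{equation}
(Theorem~\ref{thm:upper}). Below another universal constant times $S$, it cannot be guaranteed (Theorem~\ref{thm:lower}). The lower bound holds for all $\chi\ge1$ and $G\ge4$, and for all $r,\delta,\eps$ below a universal constant, including $\eps=0$.

Without slackness, the optimal rate in $T$ is thus $T^{-1/3}$. With slackness, the factor $\ln(T/\delta)/(\smin\eps)$ in \eqref{eq:old} improves to $\sqrt{\ln(G/\delta)/(\smin\eps)}$. The condition on $T$ is replaced by an additive term $G/(\delta s)$, and $M$ plays no role. The upper bound also covers overlapping groups, which \cite[Section 7]{FLPSW} poses as an open direction.

\paragraph{Specific fairness rules.}
Two rules in \cite{FLPSW} have bounded sensitivity, and they turn out to behave differently. For the Proportionally Optimized rule with two equal locations, the optimal regret is of order $(G\ln(G/\delta)/T)^{1/3}+G/(\delta T)$ (Theorem~\ref{thm:pro}). For the Random rule, a square-root rate holds with no slackness assumption (Theorem~\ref{thm:random}).

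\paragraph{Our algorithm.}
Our algorithm imitates the offline optimum on simulated data. It lets a group have its best locations when the group is small or is forecast to miss its requirement. It also keeps a few seats at each location for small groups, and uses the cases it cannot accommodate to keep all locations open until almost the last period. Without slackness, no forecast is needed.

\subsection{Related work}

\paragraph{Refugee resettlement and fair online allocation.}
The model, the notions of sensitivity and slackness, and the idea of giving greedy assignments to groups that fall behind are all from \cite{FLPSW}, whose analysis draws on conservative bandits \cite{WSLS16}. Other work on resettlement studies congestion after placement \cite{BLMNP} and ex-ante individual fairness \cite{EFLM26}. Fairness across demand types in online allocation is studied in \cite{MXX,AJSWW26}. These papers do not treat the hindsight requirements considered here.

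\paragraph{Methodological connections.}
Guiding an online algorithm by the marginals of the offline optimum is an idea of Manshadi, Oveis Gharan and Saberi \cite{MOS12}. Protection levels are classical in revenue management \cite{TvR04}, and Freund, Hssaine and Zhao \cite{FHZ} show that a few flexible arrivals suffice to balance loads at the end of a horizon. Our forecast is analyzed with an exponential drift argument in the style of Hajek \cite{Haj82}, and it discards exceptional increments in the spirit of typical bounded differences \cite{War16}. Our lower bounds build on two obstructions identified in \cite{FLPSW}: requirements that are revealed late, and the lack of choice in the last period. One construction also uses a rare valuable type, as in lower bounds for multi-secretary problems \cite{BKK22}.

\section{Model}\label{sec:model}

We use the model of \cite{FLPSW}, except that we allow groups to overlap and do not require scores to be continuously distributed. Throughout, $C$ and $c$ denote large and small positive universal constants, whose values may change between statements.

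\subsection{The dynamic refugee assignment problem}

There are $T$ cases and $M$ locations. Location $j$ has an integer capacity $s_j\in[1,T]$, and $\sum_js_j\ge T$. We write $s=\min_js_j$, $\hat s_j=s_j/T$ and $\smin=s/T$. The features $\omega=(\theta_1,\dots,\theta_T)$ of the cases are i.i.d.\ draws from a known distribution $\mathcal P$ on a space $\Theta$. The feature $\theta_t$ determines the scores $w_{t,j}\in[0,1]$ of case $t$. We let $\JG_t$ be a location with the largest score, and $w^*_t$ that score. After seeing $\theta_1,\dots,\theta_t$, an algorithm must assign case $t$ to a location $J_t$ with remaining capacity. Algorithms may be randomized.

There are $G$ groups, each a measurable subset of $\Theta$, and we write $t\in g$ when $\theta_t$ lies in group $g$. Group $g$ has probability $p_g>0$, expected size $n_g=p_gT$ and realized size $N_g$.

\subsection{Fairness rules and regret}

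A \emph{fairness rule} gives each group a measurable requirement $O_g(\omega)\in[0,1]$, with $O_g=0$ if $N_g=0$. The total requirement is $Q_g=N_gO_g$. The offline benchmark is
\begin{equation}\label{eq:offline}
O^\star(\omega)=\max_{z\ge0}\Big\{\frac1T\sum_{t,j}w_{t,j}z_{t,j}\;:\;\sum_jz_{t,j}=1\ \forall t,\quad\sum_tz_{t,j}\le s_j\ \forall j,\quad\sum_{t\in g}\sum_jw_{t,j}z_{t,j}\ge Q_g\ \forall g\Big\}.
\end{equation}
The global regret, the ex-post regret of group $g$ and the maximum regret are
\[
\Reg=\E[O^\star]-\frac1T\sum_tw_{t,J_t},\qquad
\Reg_g=O_g-\frac{1}{N_g\vee1}\sum_{t\in g}w_{t,J_t},\qquad
\Rmax=\max\Big\{\Reg,\ \max_g\Reg_g\Big\}.
\]

\begin{definition}[{\cite[Sections 3.2 and 5.1]{FLPSW}}]\label{def:rule}
Consider a fairness rule.
\begin{enumerate}
\item It is \emph{ex-post feasible} if \eqref{eq:offline} is feasible for every $\omega$.
\item It is \emph{$(\chi,\kappa)$-sensitive} if there is an event $\mathcal B$ with $\Pr(\mathcal B)\ge1-\kappa/T$ on which the following holds for every group $g$. If $\omega,\omega'\in\mathcal B$ differ in one feature, then $|Q_g(\omega)-Q_g(\omega')|\le\chi$, and this improves to $\chi\sqrt{p_g}$ if neither version of that feature lies in $g$.
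\item It has \emph{slackness} $\eps$ if $\E[w_1^*\mid1\in g]-\E[O_g]\ge\eps$ for every group $g$.
\end{enumerate}
\end{definition}

Ex-post feasibility implies $Q_g\le\sum_{t\in g}w^*_t$. Every ex-post feasible rule therefore has slackness $0$, and taking $\eps=0$ means making no slackness assumption. We always take $\chi\ge1$ and $\eps\in[0,1]$.

\section{Algorithm with Optimal Distribution-Independent Regret}\label{sec:upper}

Fix a tolerance $r\in(0,1]$ and a confidence parameter $\delta\in(0,1/e]$. Put $\ell=\ln(1/\delta)$ and $L=\ln(G/\delta)$, so that $1\le\ell\le L$.

\subsection{Protected Offline Sampling}

In \textsc{Protected Offline Sampling} (\POS, Algorithm~\ref{alg:pos}), each case \emph{requests} a location $R_t$. The request is then granted or denied.

\paragraph{Baseline locations.}
Fix a measurable optimal solution $z^\star(\omega)$ of \eqref{eq:offline}, for example the lexicographically smallest. When case $t$ arrives, draw a fresh path $\omega'\sim\mathcal P^T$ and a uniform index $u\in\{1,\dots,T\}$. Overwrite the $u$-th feature of $\omega'$ with $\theta_t$, and draw the \emph{baseline location} $B_t$ from row $u$ of $z^\star(\omega')$. The pairs $(\theta_t,B_t)$ are i.i.d., and each is distributed as the feature and offline location of a uniformly random case. Hence
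\begin{equation}\label{eq:base}
\Pr(B_t=j)\le\hat s_j,\qquad\E[w_{t,B_t}]=\E[O^\star],\qquad\E[\ind{t\in g}\,w_{t,B_t}]\ge\E[Q_g]/T.
\end{equation}
Let $\F_t$ be the $\sigma$-algebra generated by $(\theta_u,B_u)_{u\le t}$.

\paragraph{Flags and ledgers.}
Before each period, the algorithm \emph{flags} some groups based on the past. A case requests $\JG_t$ if it belongs to a flagged group, and $B_t$ otherwise. In either event $w_{t,R_t}\ge w_{t,B_t}$, so flagging one group never lowers the requested score of another. This is why groups may overlap. Let $W_g=\sum_{t\in g}w_{t,R_t}$ be the total requested score of group $g$. The flags are driven by a running forecast of $Q_g-W_g$.

\begin{definition}\label{def:ledger}
A \emph{ledger system} consists of numbers $\gamma_g\in[r,2]$ and $v_g\ge4\gamma_g$ for every group and, for every group with $n_g\ge v_g/\gamma_g^2$, entries $y_{g,t}$ that are functions of $(\theta_1,\dots,\theta_t,R_t)$. However the flags are chosen, the entries must satisfy the following.
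\begin{enumerate}
\item[(L1)] $|y_{g,t}|\le4v_g/\gamma_g$ and $\E[y_{g,t}^2\mid\F_{t-1}]\le v_gp_g$.
\item[(L2)] $\E[y_{g,t}\mid\F_{t-1}]\le-rp_g$. If $g$ is flagged in period $t$, then also $\E[y_{g,t}\mid\F_{t-1}]\le-\gamma_gp_g/2$.
\item[(L3)] There is a random variable $Y_g$ with $\Pr(Y_g>rn_g)\le4\kappa/r$ such that, whenever $N_g\le2n_g$,
\[
Q_g-W_g-rN_g\le\sum_ty_{g,t}+Y_g.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ledger}
Every ex-post feasible, $(\chi,\kappa)$-sensitive rule with slackness $\eps$ has a ledger system with $\gamma_g=r+\eps$ and $v_g=16\chi^2$.
\end{lemma}

The entries are essentially the increments of the Doob martingale of $Q_g$, minus the requested scores (Appendix~\ref{app:ledger}). Given a ledger system, we call a group
\[
\text{\emph{small} if } n_g<32v_gL/\gamma_g^2,\qquad\text{\emph{large} if } n_g\ge32v_gL/r^2,\qquad\text{and \emph{medium} otherwise.}
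\]
A case is \emph{small} if it belongs to a small group. We write $a_j(t)$ for the number of free seats at location $j$ after period $t$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Protected Offline Sampling} with parameters $(r,\delta)$}\label{alg:pos}
Set $\rho=\lceil rs\rceil$, and set $\Lambda_g=8v_gL/\gamma_g$ for each medium group $g$\;
\For{$t=1,\dots,T$}{
Flag every small group, and every medium group with $\Lambda_g+\sum_{u<t}y_{g,u}>0$\;
Set $R_t=\JG_t$ if case $t$ belongs to a flagged group, and $R_t=B_t$ otherwise\;
\lIf{$a_{R_t}(t-1)>\rho$, or case $t$ is small and $a_{R_t}(t-1)>0$}{grant the request: $J_t=R_t$}
\lElse{deny the request and \emph{redirect} the case to $J_t\in\arg\max_ja_j(t-1)/s_j$}
}
\end{algorithm}

When $\eps=0$, the ledger system of Lemma~\ref{lem:ledger} has no medium groups. The algorithm then computes no ledger entries and solves at most one linear program per case.

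\subsection{Performance guarantee}

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that the following holds. Consider an ex-post feasible, $(\chi,\kappa)$-sensitive rule with slackness $\eps\ge0$, for possibly overlapping groups. Let $r\in(0,1]$ and $\delta\in(0,1/e]$, and let $S$ be as in \eqref{eq:S}. If $s\ge CS$, then \POS, run with the parameters $r$ and $\delta$ divided by suitable universal constants, satisfies
\[
\Pr(\Rmax>r)\le\delta+CG\kappa/r.
\]
\end{theorem}

Since $S\le\chi^2GL/(r^2(r+\eps))+G/(\delta r)$, solving for $r$ gives an explicit rate.

\begin{corollary}\label{cor:rate}
For an ex-post feasible, $(\chi,0)$-sensitive rule with slackness $\eps\ge0$, with probability at least $1-\delta$,
\[
\Rmax\le C\min\left\{\left(\frac{\chi^2G\ln(G/\delta)}{s}\right)^{1/3},\ \left(\frac{\chi^2G\ln(G/\delta)}{\eps s}\right)^{1/2}\right\}+\frac{CG}{\delta s}.
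\]
\end{corollary}

\begin{remark}[The exceptional event]
Fix $\chi$, $G$ and $\smin$, and suppose only that $\kappa=\kappa(T)\to0$. Taking $r=\delta=\max\{T^{-1/4},\sqrt\kappa\}$ in Theorem~\ref{thm:upper} gives distribution-independent vanishing regret, which is the conclusion of the main theorem of \cite{FLPSW}. For $\kappa>0$, our term $G\kappa/r$ is larger than the term $O(G\kappa)$ stated there, and we do not claim that it is optimal. Both rules in Section~\ref{sec:rules} have $\kappa=0$.
\end{remark}

Theorem~\ref{thm:upper} follows from a bound for arbitrary ledger systems. Define
\[
A_g=\frac{v_gL}{\gamma_g^2}+\frac{v_g\ell}{r\gamma_g},\qquad A=\sum_{g\text{ small or medium}}A_g.
\]

\begin{proposition}\label{prop:main}
Fix an ex-post feasible rule and a ledger system. If $r^2s\ge L$ and $rs\ge260A$, then \POS{} satisfies
\[
\Pr(\Rmax>33r)\le C\Big(\delta+\frac{G\kappa}{r}+\frac1s\sum_{g\text{ small}}\min\Big\{\frac1r,\frac{v_g}{\gamma_g^2}\Big\}\Big).
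\]
\end{proposition}

If all groups are large, then $A=0$. For $\kappa=0$, the proposition therefore also gives the distribution-dependent rate $O(\chi\sqrt{L/\min_gn_g}+\sqrt{L/s})$.

The proof rests on four lemmas, all under the hypotheses of the proposition. The first two say that the flags meet the requirements and are rarely needed. Let $H$ be the number of cases that belong to a flagged group when they arrive, and let $\mathcal H=\{H\le rs/2\}$.

\begin{lemma}\label{lem:track}
If $g$ is medium or large, then $\Pr(\sum_ty_{g,t}>-L)\le3\delta/G$.
\end{lemma}

\begin{lemma}\label{lem:flags}
We have $\Pr(\mathcal H)\ge1-2\delta$.
\end{lemma}

The other two control the denied requests. Redirected cases go to the emptiest location. A location can therefore fill early only through a burst of requests since the last case was redirected to it.

\begin{lemma}\label{lem:deny}
Fix a set of features of probability $p>0$ and put $n=pT$. The probability that $\mathcal H$ holds and more than $15rn+L$ cases from this set are denied is at most $5\delta/G$.
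\end{lemma}

\begin{lemma}\label{lem:small}
If $g$ is small, then $\Pr(\mathcal H\cap\{\Reg_g>3r\})\le\frac Cs\min\{1/r,\,v_g/\gamma_g^2\}+4\kappa/r$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:track}--\ref{app:small}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:flags}, we may restrict to $\mathcal H$. A denial lowers a score by at most $1$.

For the global regret, \eqref{eq:base} and Hoeffding's inequality give $\sum_tw_{t,R_t}\ge\sum_tw_{t,B_t}\ge T\E[O^\star]-rT$, except with probability $e^{-2r^2T}\le\delta$. By Lemma~\ref{lem:deny} applied to $\Theta$, at most $15rT+L\le16rT$ cases are denied, except with probability $5\delta$. Hence $\Reg\le17r$.

Let $g$ be medium or large. Then $n_g\ge64L$, so $N_g\in[n_g/2,2n_g]$ except with probability $2\delta/G$. Let $D_g$ count the denied cases of $g$. By (L3) and Lemmas~\ref{lem:track} and~\ref{lem:deny}, outside a total probability of $10\delta/G+4\kappa/r$,
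\[
N_g\Reg_g\le Q_g-W_g+D_g\le(rN_g-L+rn_g)+(15rn_g+L)\le33rN_g.
\]
Lemma~\ref{lem:small} handles the small groups, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Use the ledger system of Lemma~\ref{lem:ledger}. From $L=\ell+\ln G$ and $r\le r+\eps$ we get $A\le32rS$. Also $r^2S\ge G\ell/2\ge L/2$. So $s\ge8320S$ implies both hypotheses of Proposition~\ref{prop:main}. Moreover,
\[
\frac Gs\min\Big\{\frac1r,\frac{16\chi^2}{(r+\eps)^2}\Big\}\le\frac{32G}{s\,(r+\eps^2/\chi^2)}=\frac{32\delta S_3}{s}\le\delta.
\]
Thus $\Pr(\Rmax>33r)\le C_1(\delta+G\kappa/r)$ for a universal $C_1\ge1$. Now replace $(r,\delta)$ by $(r/33,\delta/C_1)$. This changes $S$ by at most a universal factor.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

The threshold $S$ is necessary, even for an algorithm that ignores global regret.

\begin{theorem}\label{thm:lower}
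There is a universal constant $c>0$ such that the following holds. Let $r,\delta\in(0,c]$, $\eps\in[0,c]$, $\chi\ge1$ and $G\ge4$, and let $T\ge S$ be an integer. There is an instance with $T$ cases, at most $G$ disjoint groups, continuously distributed scores and all capacities at least $cS$. Its fairness rule is ex-post feasible and $(\chi,0)$-sensitive, and has slackness $\eps$. On this instance, every algorithm satisfies
\[
\Pr\big(\max_g\Reg_g>r\big)>\delta.
\]
\end{theorem}

For $\eps=0$ we have $S=\chi^2G\ln(G/\delta)/r^3+G/(\delta r)$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore give the rate stated in the abstract, whenever that rate and $\delta$ are below a universal constant and $T\ge Cs$.

The intuition for the cube root is as follows. Consider a group of about $\chi^2/r^2$ cases that each gain only about $r$ from a scarce location. Sensitivity allows its requirement to fluctuate by about $r$. The rule can thus decide, late in the year, whether the whole group is entitled to that location. To be safe, an algorithm must seat such groups in advance. With $G$ of them it wastes about $G\chi^2/r^2$ seats, while the other users of the location can spare only $rs$.

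Formally, we treat the terms of $S$ separately. Call an instance \emph{hard} if it has all the properties in Theorem~\ref{thm:lower}, except possibly for continuity of the scores and the bound on the capacities. Both lemmas assume the hypotheses of the theorem.

\begin{lemma}\label{lem:hedge}
For each $i\in\{1,2\}$, there is a hard instance with two locations and all capacities at least $cS_i$.
\end{lemma}

\begin{lemma}\label{lem:end}
There is a hard instance with all capacities at least $cS_3$.
\end{lemma}

Lemma~\ref{lem:hedge} makes the intuition above precise (Appendix~\ref{app:hedge}). Lemma~\ref{lem:end} uses the fact that half of the locations are full in the last $M/2$ periods when there is no spare capacity (Appendix~\ref{app:end}).

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replacing $(r,\eps)$ by $(2r,2\eps)$ decreases $S$, by a factor of at most $8$. For these parameters, take the hard instance that corresponds to the largest of the three terms. It remains to make the scores continuous. Let $\zeta=r/4$. Replace each score vector $w$ by $(1-\zeta)w+\zeta U$, with $U$ independent and uniform on $[0,1]^M$, and multiply all requirements by $1-\zeta$. Feasibility and sensitivity are preserved, and the slackness is at least $2(1-\zeta)\eps\ge\eps$. An algorithm for the new instance is a randomized algorithm for the old one. A group regret above $2r$ in the old instance gives a group regret above $2(1-\zeta)r-\zeta\ge r$ in the new one.
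\end{proof}

\section{The Proportionally Optimized and Random Fairness Rules}\label{sec:rules}

The rules behind Theorem~\ref{thm:lower} are designed to be difficult. We now turn to the two rules of bounded sensitivity from \cite[Section 3.1]{FLPSW}.

Under the \emph{Proportionally Optimized} rule, $Q_g$ is the largest total score that group $g$ can reach by a fractional assignment that uses at most $N_g\hat s_j$ seats at each location $j$. For disjoint groups, this rule is ex-post feasible and $(2,0)$-sensitive \cite[Section 3.2]{FLPSW}. So Corollary~\ref{cor:rate} applies, and it is sharp.

\begin{theorem}\label{thm:pro}
Consider the Proportionally Optimized rule with two locations of capacity $T/2$ and $G\ge2$ disjoint groups. Let $\delta\le c$, let $T\ge C(G\ln(G/\delta)+G/\delta)$ be even, and put
\[
r^\star=\left(\frac{G\ln(G/\delta)}{T}\right)^{1/3}+\frac{G}{\delta T}.
\]
For every feature distribution, \POS{} satisfies $\Pr(\Rmax>Cr^\star)\le\delta$. For some finitely supported feature distribution, every algorithm satisfies $\Pr(\Rmax>cr^\star)>\delta$.
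\end{theorem}

The proof is in Appendix~\ref{app:pro}. It shows that the slackness assumption in \eqref{eq:old} cannot be dropped, even for this rule.

Under the \emph{Random} rule, $Q_g=\sum_{t\in g}\bar w_t$, where $\bar w_t=\sum_js_jw_{t,j}/\sum_js_j$. Here a group with little slackness also has a ledger with little variance, and this removes the cube root.

\begin{theorem}\label{thm:random}
For the Random rule, with possibly overlapping groups and no slackness assumption, \POS{} with a suitable ledger system satisfies, with probability at least $1-\delta$,
\[
\Rmax\le C\left(\sqrt{\frac{G\ln(G/\delta)}{s}}+\frac{G}{\delta s}\right).
\]
\end{theorem}

\begin{proof}
The assignment $z_{t,j}=s_j/\sum_is_i$ shows that the rule is ex-post feasible. Let $\eps_g=\E[w_1^*-\bar w_1\mid1\in g]$, and set
\[
\gamma_g=r+\eps_g,\qquad v_g=4\gamma_g,\qquad y_{g,t}=\ind{t\in g}\,(\bar w_t-w_{t,R_t}-r).
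\]
Then (L3) holds with $Y_g=0$, so we may take $\kappa=0$. By \eqref{eq:base}, $\E[\ind{t\in g}(\bar w_t-w_{t,B_t})]\le0$. Hence the conditional mean of $y_{g,t}$ is at most $-rp_g$, and it equals $-\gamma_gp_g$ when $g$ is flagged. This is (L2). For (L1), note that $|y_{g,t}|\le2$ and
\[
(\bar w_t-w_{t,R_t})^2\le(w_t^*-\bar w_t)+(w_t^*-w_{t,B_t}).
\]
Both terms on the right have mean at most $\eps_g$ given $t\in g$. So $\E[y_{g,t}^2\mid\F_{t-1}]\le(4\eps_g+2r^2)p_g\le v_gp_g$.

For this ledger system, $A\le8GL/r$. Apply Proposition~\ref{prop:main} with $r=\sqrt{2080GL/s}+G/(\delta s)$, noting that there is nothing to prove if $r>1$. Finally, rescale $\delta$.
\end{proof}

The exponent $1/2$ is optimal. If each case has the same uniformly random score at all locations, then every algorithm has global regret of order $T^{-1/2}$ with constant probability.

\section{Conclusions}

We have determined, up to universal constants, how much capacity is needed to be fair to groups of arbitrary size under a fairness rule of given sensitivity and slackness. Without slackness the optimal rate is a cube root, and one of the standard rules already forces it. Some questions remain.
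\begin{itemize}
\item For the Random rule, we have not determined the optimal dependence on $G$, $\delta$ and $\smin$.
\item As in \cite{FLPSW}, the feature distribution is known. For medium groups, our general ledger also uses exact conditional expectations. It would be useful to obtain the same rates from a limited sample.
\item Our constants are not optimized, and we have not tested \POS{} on resettlement data.
\end{itemize}

\appendix

\section{Optimal Distribution-Independent Regret (Section~\ref{sec:upper})}

We drop the subscript $g$ when the group is fixed. The standard inequalities that we use are collected in Appendix~\ref{app:conc}.

\subsection{Ledgers for sensitive rules (Lemma~\ref{lem:ledger})}\label{app:ledger}

\begin{proof}
Fix a group with $n\ge v/\gamma^2$, so that $1/\sqrt n\le\gamma/4$. Let $\mu=\E[Q]\le n$ and $h=\min\{Q,2n\}$. Let $\omega^{(t)}$ be $\omega$ with $\theta_t$ replaced by an independent copy $\theta_t'$. Define
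\begin{align*}
\Delta_t&=\E\big[(h(\omega)-h(\omega^{(t)}))\,\ind{\omega,\omega^{(t)}\in\mathcal B}\;\big|\;\theta_1,\dots,\theta_t\big],\\
y_t&=\Delta_t+\mu/T-\ind{t\in g}\,(w_{t,R_t}+r).
\end{align*}
Swapping $\theta_t$ and $\theta_t'$ shows that $\E[\Delta_t\mid\F_{t-1}]=0$. Sensitivity gives $|\Delta_t|\le\chi$. The probability that $\theta_t$ or $\theta'_t$ lies in $g$ is at most $2p$, so Jensen's inequality gives $\E[\Delta_t^2\mid\F_{t-1}]\le2p\chi^2+p\chi^2$.

\emph{(L1).} We have $|y_t|\le\chi+2\le4v/\gamma$ and $\E[y_t^2\mid\F_{t-1}]\le2\cdot3\chi^2p+2(p^2+4p)\le16\chi^2p$.

\emph{(L2).} The first bound follows from \eqref{eq:base} and $w_{t,R_t}\ge w_{t,B_t}$. For the second, $\mathrm{Cov}(O,N)\le\sqrt{\mathrm{Var}(N)}\le\sqrt n$, so $\mu/T\le p\,\E[O]+p/\sqrt n$. If $g$ is flagged, slackness gives $\E[\ind{t\in g}w_{t,R_t}\mid\F_{t-1}]\ge p(\E[O]+\eps)$. The conditional mean of $y_t$ is then at most $p/\sqrt n-p(\eps+r)\le-\gamma p/2$.

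\emph{(L3).} Let $Y=h-\E[h]-\sum_t\Delta_t$. Without the indicator in their definition, the $\Delta_t$ would be the Doob increments of $h$, which sum to $h-\E[h]$. Since $h\in[0,2n]$,
\[
\E|Y|\le T\cdot2n\cdot2\Pr(\mathcal B^c)\le4\kappa n.
\]
Markov's inequality gives $\Pr(Y>rn)\le4\kappa/r$. If $N\le2n$, then $Q=h\le\mu+\sum_t\Delta_t+Y$, which rearranges to (L3).
\end{proof}

\subsection{Ledgers end with a surplus (Lemma~\ref{lem:track})}\label{app:track}

We have $e^z\le1+z+z^2$ for $|z|\le1$. So (L1) gives, for $0<\lambda\le\gamma/(4v)$,
\begin{equation}\label{eq:mgf}
\E[e^{\lambda y_t}\mid\F_{t-1}]\le1+\lambda\,\E[y_t\mid\F_{t-1}]+\lambda^2vp.
\end{equation}
For $\lambda=\gamma/(4v)$ and $\beta=\gamma^2p/(16v)\le1/32$, this and (L2) yield
\begin{equation}\label{eq:drift}
\E[e^{\lambda y_t}\mid\F_{t-1}]\le
\begin{cases}1-\beta&\text{if $g$ is flagged in period $t$,}\\1+\beta&\text{otherwise.}\end{cases}
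\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
Let $g$ be medium. Put $\lambda=\gamma/(4v)$ and $X_t=\Lambda+\sum_{u\le t}y_u$. If $g$ is not flagged in period $t$, then $e^{\lambda X_{t-1}}\le1$. So \eqref{eq:drift} gives, in both cases,
\[
\E[e^{\lambda X_t}\mid\F_{t-1}]\le(1-\beta)e^{\lambda X_{t-1}}+2\beta.
\]
We have $\lambda\Lambda=2L$ and $\beta T\ge2L$, so iterating gives $\E[e^{\lambda X_T}]\le e^{2L-\beta T}+2\le3$. Hence $\Pr(X_T>\Lambda/2)\le3e^{-L}$. Outside this event, $\sum_ty_t\le-\Lambda/2\le-L$.

Let $g$ be large, and put $\lambda=r/(4v)\le1$. By \eqref{eq:mgf} and (L2), $\E[e^{\lambda\sum_ty_t}]\le\exp(-3r^2n/(16v))\le e^{-6L}$. Hence $\Pr(\sum_ty_t>-L)\le e^{-5L}$.
\end{proof}

\subsection{Few cases are flagged (Lemma~\ref{lem:flags})}\label{app:flags}

\begin{proof}
If all groups are large, then $H=0$. Otherwise $A\ge\ell$. Let $I_{g,t}$ indicate that $g$ is flagged in period $t$, and let $T_g=\sum_tI_{g,t}$. A small group has $p_gT_g=n_g\le32A_g$.

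Fix a medium group and put $\lambda=r/(4v)$. By \eqref{eq:mgf} and (L2), $\E[e^{\lambda y_t}\mid\F_{t-1}]\le\exp(-\lambda\gamma pI_t/4)$. Thus
\[
V_t=\exp\Big(\lambda\sum_{u\le t}\big(y_u+\gamma pI_u/4\big)\Big)
\]
is a supermartingale with $V_0=1$. By Ville's inequality, $Z_g=\ln\max_tV_t\ge0$ satisfies $\Pr(Z_g\ge z)\le e^{-z}$. In particular, $\E[e^{Z_g/2}]\le2$.

If $t$ is the last period in which $g$ is flagged, then $\sum_{u<t}y_u>-\Lambda$ and $\sum_{u<t}I_u=T_g-1$. Evaluating $V_{t-1}$ gives $\gamma p(T_g-1)/4\le\Lambda+Z_g/\lambda$. Since $p\le v L/\gamma^2$, it follows that
\[
p_gT_g\le\frac{33v_gL}{\gamma_g^2}+\frac{16v_g}{r\gamma_g}\,Z_g.
\]
Let $\bar Z$ be the average of the $Z_g$ over the medium groups, if there are any, with weights proportional to $v_g/\gamma_g$. Convexity gives $\E[e^{\bar Z/2}]\le2$, whatever the dependence between groups. So $\Pr(\bar Z>4\ell)\le2\delta^2\le\delta$. Outside this event, $\sum_gp_gT_g\le64A$.

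Given $\F_{t-1}$, case $t$ belongs to a flagged group with probability at most $\sum_gp_gI_{g,t}$. By Fact~\ref{fact:conc}(c), $H\le2\sum_gp_gT_g+\ell$ except with probability $\delta$. So, with probability at least $1-2\delta$, we have $H\le129A\le rs/2$.
\end{proof}

\subsection{Few requests are denied (Lemma~\ref{lem:deny})}\label{app:deny}

Just before period $\tau$, the fraction of all seats that are free is $1-(\tau-1)/\sum_is_i\ge(T-\tau+1)/T>0$. A redirected case goes to a location whose fraction of free seats is at least this large. So \POS{} never exceeds a capacity, and
\begin{equation}\label{eq:balance}
a_j(\tau)\ge\hat s_j(T-\tau)-1\qquad\text{if $\tau=0$ or case $\tau$ is redirected to $j$.}
\end{equation}
Note also that $rs\ge L/r\ge1$, so $\rho\le2rs$.

\begin{proof}[Proof of Lemma~\ref{lem:deny}]
Suppose that $\mathcal H$ holds and case $t$ is denied location $j$. Then $a_j(t-1)\le\rho$. Let $\tau<t$ be the last period in which a case was redirected to $j$, or $0$ if there is none. By \eqref{eq:balance}, at least $\hat s_j(T-\tau)-1-\rho$ requests for $j$ were granted in periods $u$ with $\tau<u<t$. All but at most $H$ of these have $B_u=j$. Since $1+\rho+H\le4rs_j$, the event
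\[
E_{t,j}=\Big\{\exists\,\tau<t:\ \sum_{\tau<u<t}\big(\ind{B_u=j}-\hat s_j\big)\ge\hat s_j(T-t)-4rs_j\Big\}
\]
occurs. By \eqref{eq:base}, the i.i.d.\ summands satisfy $\E\exp(r(\ind{B_u=j}-\hat s_j))\le\exp(r^2\hat s_j)$. Ville's inequality, applied backward in time from $t-1$, gives
\[
\Pr(E_{t,j})\le\exp\Big(-rs_j\Big(\frac{T-t}{T}-5r\Big)\Big).
\]
Call period $t$ \emph{early} if $T-t\ge6rT$. In an early period the bound only weakens when $s_j$ is replaced by $s$. Hence
\[
\sum_{t\text{ early}}\max_j\Pr(E_{t,j})\le\frac{e^{-r^2s}}{1-e^{-rs/T}}\le\frac{2Te^{-r^2s}}{rs}.
\]
The request $R_t$ equals $B_t$ or $\JG_t$, and the triple $(\theta_t,B_t,\JG_t)$ is independent of the events $E_{t,j}$. So the expected number of early cases $t$ from the given set for which $E_{t,R_t}$ occurs is at most $4ne^{-r^2s}/(rs)$. By Markov's inequality, this number exceeds $rn$ with probability at most $4e^{-r^2s}/(r^2s)\le4e^{-L}$.

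At most $6rT+1\le7rT$ periods are not early. By Fact~\ref{fact:conc}(c), they contain more than $14rn+L$ cases from the set with probability at most $e^{-L}$.
\end{proof}

\subsection{Guarantee for small groups (Lemma~\ref{lem:small})}\label{app:small}

\begin{proof}
Let $\sigma_u$ indicate that case $u$ is small. These indicators are i.i.d., with mean at most $32A/T\le\smin/2$. Hence $\E[e^{\sigma_u-\smin}]\le1$.

\emph{When a small case is denied.} Suppose that $\mathcal H$ holds and a small case $t$ is denied location $j$. Then $a_j(t-1)=0$. Let $\tau<t$ be the last period in which $j$ received a case in any way other than a granted request of a small case, or $0$ if there is none. All $a_j(\tau)$ seats that remained then went to small cases, so $a_j(\tau)\le H<\rho$. Granting the request of a case that is not small leaves at least $\rho$ seats. So either $\tau=0$ or case $\tau$ was redirected. By \eqref{eq:balance}, the event
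\[
F_t=\Big\{\exists\,\tau<t:\ \sum_{\tau<u<t}(\sigma_u-\smin)\ge\smin(T-t)-1\Big\}
\]
occurs. It is independent of $\theta_t$. Ville's inequality gives $\Pr(F_t)\le e^{1-\smin(T-t)}$, and therefore $\sum_t\sqrt{\Pr(F_t)}\le7/\smin$.

Fix a small group $g$, and let $D$ be the number of $t\in g$ for which $F_t$ occurs. On $\mathcal H$, at most $D$ cases of $g$ are denied. Suppose that an event $\mathcal E$ satisfies $\Pr(\mathcal E\mid t\in g)\le\pi$ for every $t$. A union bound over $t$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:D}
\E[D]\le\frac{7n}{s},\qquad\Pr(\{D\ge1\}\cap\mathcal E)\le\sum_tp\sqrt{\Pr(F_t)\,\pi}\le\frac{7n\sqrt\pi}{s}.
\end{equation}
Small groups are always flagged, so $W=\sum_{t\in g}w_t^*\ge Q$. Thus the event $\mathcal K=\mathcal H\cap\{\Reg_g>3r\}$ implies
\begin{equation}\label{eq:fail}
D>3rN+(W-Q)\ge3rN,\qquad\text{and in particular }D\ge1.
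\end{equation}
Given $t\in g$, the size $N$ lies stochastically between $\mathrm{Bin}(T,p)$ and $1+\mathrm{Bin}(T,p)$. By Fact~\ref{fact:conc}(b), with $\lambda=1/2$ for the upper tail,
\begin{equation}\label{eq:size}
\Pr(N<n/2\mid t\in g)\le e^{-n/8},\qquad\Pr(N>2n\mid t\in g)\le2e^{-n/8}.
\end{equation}

\emph{The bound $C/(rs)$.} Take $\mathcal E=\{N<n/2\}$. By \eqref{eq:D}--\eqref{eq:size},
\[
\Pr(\mathcal K)\le\Pr(D\ge rn)+\frac{7ne^{-n/16}}{s}\le\frac{7}{rs}+\frac{42}{s}\le\frac{49}{rs}.
\]

\emph{The bound $Cv/(\gamma^2s)+4\kappa/r$.} If $n<v/\gamma^2$, then $\Pr(\mathcal K)\le\E[D]\le7v/(\gamma^2s)$. Otherwise $g$ has ledger entries, and the first case of \eqref{eq:drift} applies in every period. Put $\lambda=\gamma/(4v)$ and $x=\gamma^2n/(32v)\le n/64$, so that $\beta T=2x$ and $\lambda\gamma n/8=x$. Conditioning on $t\in g$ changes the conditional law of the arrival only in period $t$, where $e^{\lambda y_t}\le e$. Therefore
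\[
\E\big[e^{\lambda\sum_uy_u}\mid t\in g\big]\le e^{2-2x},\qquad\text{and so}\qquad\Pr\Big(\sum_uy_u>-\gamma n/8\;\Big|\;t\in g\Big)\le e^{2-x}.
\]
Let $\mathcal E$ be the event that $\sum_uy_u>-\gamma n/8$ or $N\notin[n/2,2n]$. By \eqref{eq:size}, we may take $\pi=11e^{-x}$. Outside $\mathcal E\cup\{Y>rn\}$, (L3) gives $W-Q\ge\gamma n/8-3rN$, so \eqref{eq:fail} forces $D>\gamma n/8$. By \eqref{eq:D},
\[
\Pr(\mathcal K)\le\frac{56}{\gamma s}+\frac{7n\sqrt{11}\,e^{-x/2}}{s}+\frac{4\kappa}{r}\le\frac{Cv}{\gamma^2s}+\frac{4\kappa}{r}.
\]
The last step uses $v\ge\gamma$, $n=32vx/\gamma^2$ and $xe^{-x/2}\le1$.
\end{proof}

\section{Lower Bounds (Sections~\ref{sec:lower} and~\ref{sec:rules})}

Below, ``large'' and ``small'' mean larger or smaller than a suitable universal constant. This can be arranged through the constants in the theorems. We view a randomized algorithm as a deterministic one with an independent random seed. A \emph{sign} is a uniform element of $\{-1,+1\}$, drawn independently of everything else in a feature.

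\subsection{The cost of hedging (Lemma~\ref{lem:hedge})}\label{app:hedge}

\begin{proof}
\emph{Parameters.} Let $\Gamma=100(r+\eps)\le1$, $k=\lfloor(G-2)/2\rfloor\ge G/5$ and $m=\lceil T/1000\rceil$. The construction has two versions, one for each $i$:
\[
\text{Version 1: }\ q=\Big\lfloor\frac{\ln(1/\delta)}{6}\Big\rfloor,\ \ \vartheta=\frac{\Gamma}{20r};\qquad
\text{Version 2: }\ q=\max\Big\{1,\Big\lfloor\frac{\ln k}{3}\Big\rfloor\Big\},\ \ \vartheta=2.
\]
In both versions, set
\[
b=\frac{\vartheta\chi^2q}{32000\,\Gamma^2},\qquad n=\vartheta b,\qquad s_1=\Big\lfloor\frac{kb}{80r}\Big\rfloor,\qquad s_2=T.
\]
Then $2\le\vartheta\le\Gamma/(20r)$, so $2rn\le\Gamma b/10$. In Version $i$, the quantity $kb/r$ lies between a universal multiple of $S_i$ and $S_i\le T$. This gives the claimed capacities. Since $r,\eps,\delta$ are small, $b$ is large, $s_1\ge kb$ and $1\le q\le m$.

\emph{The instance.} There are $2k$ \emph{contested} groups $(h,\pm)$, $h=1,\dots,k$, each of expected size $n$. A member of a contested group is \emph{key} with probability $2/\vartheta$, and then has scores $(\Gamma,0)$. Otherwise it is \emph{ordinary} and has scores $(\Gamma/100,0)$. The number $K_g$ of key members of $g$ has mean $2b$, and Version 2 has no ordinary members. Group $0$ has expected size $4s_1$ and scores $(1,0)$. We have $4s_1+2kn<kb/r\le T$. The remaining probability goes to a filler group with scores $(1,1)$ and requirement $0$.

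Each feature also carries signs $\xi_{t,1},\dots,\xi_{t,k}$. They are all equal in Version 1 and independent in Version 2. Put
\[
\Xi_h=\sum_{t>T-m}\xi_{t,h},\qquad x_0=\sqrt{mq/8},\qquad\phi(x)=\min\{1,\max\{x,0\}/x_0\},
\]
and define the rule by
\[
Q_{(h,\pm)}=\Gamma\min\{K_{(h,\pm)},\ b\,\phi(\pm\Xi_h)\},\qquad Q_0=\min\{N_0,\ s_1-kb\}.
\]

\emph{The rule is admissible.} At most one group in each pair has a positive requirement, and at most $b$ seats at location 1 meet it. So the rule is ex-post feasible.

Changing one feature changes $\Gamma b\,\phi(\pm\Xi_h)$ by at most $2\Gamma b/x_0$, and
\[
(2\Gamma b/x_0)^2\le32000\,\Gamma^2b^2/(qT)=\chi^2n/T.
\]
It changes $K_g$ and $N_0$ by at most $1$, and only if the old or new feature lies in the relevant group. A minimum of two quantities changes by at most the larger of their changes. So the rule is $(\chi,0)$-sensitive.

For a contested group, $O_g\le\Gamma\,\ind{\pm\Xi_h>0}\,K_g/(N_g\vee1)$, and hence $\E[O_g]\le\Gamma/\vartheta$. Its mean best score is $2\Gamma/\vartheta+(1-2/\vartheta)\Gamma/100$, which is larger by at least $\Gamma/100\ge\eps$. For group $0$, $\E[O_0]\le1/2+\Pr(N_0<2s_1)\le3/4$. So the rule has slackness $\eps$.

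\emph{Every algorithm fails.} Call a contested group \emph{typical} if $K_g\ge b$, $N_g\le2n$, and at most $b/10$ of its key members arrive in the last $m$ periods. The last count has mean at most $b/250$. Since $b$ is large, Chebyshev's inequality shows that each contested group is typical with probability at least $0.999$. By Markov's inequality, with probability at least $0.8$, at most $k/50$ contested groups are atypical and $s_1\le N_0\le8s_1$.

Condition on the groups and scores of all cases, with this event holding. Condition also on the seed and on the signs up to period $T-m$. This fixes the first $T-m$ assignments and leaves the later signs uniform. If $\Reg_0\le r$, then group $0$ holds at least $s_1-kb-8rs_1\ge s_1-1.1kb$ seats at location 1. Thus:
\begin{equation}\label{eq:budget}
\text{if the contested groups take more than $1.1kb$ seats at location 1, the algorithm fails.}
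\end{equation}
We may therefore assume that they hold at most $1.1kb$ such seats after period $T-m$. Then fewer than $1.58k$ of them hold $0.7b$ seats or more. So at least $0.4k$ contested groups are typical and hold fewer than $0.7b$ seats. A set $U$ of at least $k/5$ of these share the same sign, say $+$.

Say that $g=(h,+)\in U$ is \emph{selected} if $\Xi_h\ge x_0$. By Lemma~\ref{lem:anti}, this has probability at least $e^{-3q}$. A selected group has $Q_g=\Gamma b$, so $\Reg_g\le r$ requires a total score of at least $\Gamma b-2rn\ge0.9\Gamma b$. Its early seats and its late key members provide at most $0.8\Gamma b$. It therefore needs at least $10b$ seats at location 1 for ordinary members.

In Version 1, with probability at least $e^{-3q}\ge\sqrt\delta$ all groups of $U$ are selected together. They then need $2kb$ seats, and the algorithm fails by \eqref{eq:budget}. The overall failure probability is at least $0.8\sqrt\delta>\delta$.

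In Version 2, there are no ordinary members, so one selected group causes failure. The selections are independent, and $e^{-3q}\ge1/(21k)$. The overall failure probability is at least $0.8(1-e^{-1/105})>\delta$.
\end{proof}

\subsection{The end of the horizon (Lemma~\ref{lem:end})}\label{app:end}

\begin{proof}
\emph{The instance.} Let
\[
k=G-1,\qquad n=\frac{10^{-6}}{r+\eps^2/\chi^2}\ge1,\qquad s_0=\Big\lceil\frac{kn}{1000\delta}\Big\rceil.
\]
Then $s_0$ is at least a universal multiple of $S_3$, and $4kn\le s_0\le kn/(500\delta)\le T/2$. Take $M=\lfloor T/s_0\rfloor\ge2$ locations, with capacities that are at least $s_0$ and sum to $T$.

There are $k$ \emph{rare} groups, each of expected size $n$. A rare case has score $1/2$ at one uniformly random \emph{preferred} location and score $0$ elsewhere. The remaining cases form a filler group with all scores $1$ and requirement $0$. Each feature carries a sign $\xi_t$. Put $\Xi=\sum_t\xi_t$ and $\phi(x)=\min\{1,\max\{x,0\}/\sqrt{T/8}\}$. For a rare group, set
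\[
Q_g=\tfrac12\min\{N_g,4n\}\,\big(1-42\eps\,\phi(\Xi)\big).
\]

\emph{The rule is admissible.} Any $4kn$ cases fit into their preferred locations, so the rule is ex-post feasible. Changing one sign changes $Q_g$ by at most $476n\eps/\sqrt T$. This is at most $\frac12\chi\sqrt{n/T}$, because $\eps\sqrt n\le\chi/1000$. Changing $N_g$ by one adds at most $1/2$. So the rule is $(\chi,0)$-sensitive. Lemma~\ref{lem:anti} with $q=1$ gives $\E[\phi(\Xi)]\ge e^{-3}>1/21$. Hence $\E[O_g]\le1/2-\eps$, and the rule has slackness $\eps$.

\emph{Every algorithm fails.} In each of the last $\lfloor M/2\rfloor\ge T/(6s_0)$ periods, at most $M/2$ seats are free, so at least half of the locations are full. These periods contain a rare case with probability at least $1-e^{-kn/(6s_0)}\ge1-e^{-80\delta}\ge40\delta$.

Let $t$ be the first such case and $g$ its group. Given $t$ and $g$, we have $\E[N_g-1]\le n$, so $N_g\le4n$ with probability at least $2/3$. Independently, $\Xi\le0$ with probability at least $1/2$. Now condition on all groups and signs, on the seed, and on the preferred locations of the cases before $t$. The preferred location of case $t$ is still uniform, so it is full with probability at least $1/2$.

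All these events hold together with probability at least $40\delta/6>\delta$. In that case $O_g=1/2$ and $\Reg_g\ge1/(2N_g)\ge1/(8n)>r$.
\end{proof}

\subsection{The Proportionally Optimized rule (Theorem~\ref{thm:pro})}\label{app:pro}

\begin{proof}
The upper bound is Corollary~\ref{cor:rate} with $\chi=2$ and $s=T/2$. For the lower bound, it suffices to give one instance for each term of $r^\star$. Let $k=G-1\ge G/2$.

\medskip\noindent\textbf{The cube-root term.} Define
\[
q=\lfloor L/6\rfloor,\qquad\vartheta=\Big(\frac{kq}{14400\,T}\Big)^{1/3},\qquad n=\frac{q}{360\,\vartheta^2},\qquad r=\frac{\vartheta}{25}.
\]
Then $r$ is of order $(GL/T)^{1/3}$, and $kn=1000rT$. By the hypotheses, $q$ and $n$ are large and $\vartheta$ is small. In particular, $kn\le T/4$ and $n/5\ge q$.

Groups $1,\dots,k$ each have expected size $n$. Their members are of three classes:
\begin{itemize}
\item \emph{rigid}, with probability $1/4+\vartheta$ and scores $(1,0)$;
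\item \emph{flexible}, with probability $1/4-\vartheta$ and scores $(1-\vartheta,1)$;
\item \emph{coin}, with probability $1/2$. A coin member carries a sign, and has scores $(1,0)$ if the sign is $+1$ and $(1,1)$ otherwise.
\end{itemize}
All other cases form group $0$, which has scores $(0,1)$ and $Q_0=N_0/2$.

For $g\ge1$, let $f_g$ be the number of flexible members. Let $e_g$ be the number of members with scores $(1,0)$ minus the number of other members. Equivalently, $e_g$ is the number of rigid members, minus $f_g$, plus the sum of the signs. It has mean $2\vartheta n$. The group's share of each location is $N_g/2$, so
\begin{equation}\label{eq:Qpro}
Q_g\le N_g-e_g/2,\qquad\text{and}\qquad Q_g=N_g\ \text{ if $e_g\le0$ and $f_g\le N_g/2$.}
\end{equation}

\emph{The benchmark.} Call $g\ge1$ \emph{rich} if $e_g\ge2\vartheta f_g$. By \eqref{eq:Qpro}, a rich group meets its requirement when placed entirely at location 1. The variable $e_g-2\vartheta f_g$ has mean at least $\vartheta n$ and variance at most $4n$. So $g$ fails to be rich with probability at most $4/(\vartheta^2n)=1440/q$.

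Let $N'=\sum_{g\ge1}N_g$, and let $N''$ be the same sum over the groups that are not rich. Suppose that $N'\le T/2$. Place the rich groups at location 1. Give every other group $g\ge1$ an optimal assignment with $N_g/2$ seats at each location. Give group $0$ all remaining seats, of which $(T-N'')/2\ge N_0/2$ are at location 2. This assignment is feasible in \eqref{eq:offline}, and therefore
\[
TO^\star\ge T/2+(1-\vartheta)N'-2N''.
\]
The right side is always at most $2T$, and $\Pr(N'>T/2)\le16kn/T^2$ by Chebyshev's inequality. By Cauchy--Schwarz, $\E[N'']\le kn\sqrt{2880/q}$. Since $q$ and $T$ are large and $\vartheta$ is small,
\begin{equation}\label{eq:bench}
T\,\E[O^\star]\ge T/2+0.999\,kn.
\end{equation}

\emph{Every algorithm fails.} Call periods $t>T/2$ \emph{late} and the others \emph{early}. Call $g\ge1$ \emph{typical} if
\begin{itemize}
\item $N_g\le2n$ and $f_g\le N_g/2$;
\item it has at least $n/10$ early flexible members and at least $n/5$ late coin members;
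\item $e_g$, with the signs of the late coin members left out, is at most $3\vartheta n$.
\end{itemize}
The quantity in the last condition has mean $2\vartheta n$ and variance at most $n$, and $\vartheta^2n=q/360$ is large. By Chebyshev's inequality, each group is typical with probability at least $0.99$. So, with probability at least $0.9$, at most $k/5$ groups are atypical and $N'\le1.001kn$. This event does not depend on the late signs. Condition on everything except the late signs, including the seed, with this event holding. This fixes the early assignments.

Let $u$ be the number of early cases from groups $g\ge1$ that are placed at location 2. The total score of the algorithm is at most $N'+T/2-u$. If $u>0.003kn$, then \eqref{eq:bench} and $rT=0.001kn$ give $\Reg>r$.

Otherwise, at most $0.3k$ groups have $n/100$ or more early members at location 2. So at least $k/2$ typical groups have at least $0.09n$ flexible members at location 1. Fix such a group. By Lemma~\ref{lem:anti}, with probability at least $e^{-3q}\ge\sqrt{\delta/G}$, its late signs sum to at most $-\sqrt{nq/40}=-3\vartheta n$. Then $e_g\le0$, so $O_g=1$ by \eqref{eq:Qpro}, and
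\[
\Reg_g\ge\frac{0.09\,n\vartheta}{2n}>r.
\]
These events are independent across groups. The overall failure probability is therefore at least $0.9(1-e^{-\sqrt\delta/4})>\delta$.

\medskip\noindent\textbf{The term $G/(\delta T)$.} Now let groups $1,\dots,k$ each have expected size $n=40\delta T/k$, which is large. A member has scores $(1,0)$ with probability $1/8$, scores $(0,1)$ with probability $1/8$, and scores $(0,0)$ otherwise. The remaining cases form a group with scores $(0,0)$.

Fix $g\in\{1,\dots,k\}$. With probability at least $1/2$, the first $T-1$ periods contain $N\le2n-1$ members of $g$, and each of the two nonzero score vectors appears at most $N/2-1$ times among them. In that case $Q_g$ equals the final number of members with a nonzero score vector.

One location is full in the last period. Given any history, the last case lies in $g$ and has its positive score at that location with probability $n/(8T)$. When both events occur, $\Reg_g\ge1/(2n)=k/(80\delta T)$. These outcomes are disjoint for different $g$, so their total probability is at least $kn/(16T)>\delta$.
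\end{proof}

\section{Concentration inequalities}\label{app:conc}

\begin{fact}\label{fact:conc}
The following bounds are standard.
\begin{enumerate}
\item[(a)] (Ville) A nonnegative supermartingale with $V_0=1$ satisfies $\Pr(\max_tV_t\ge x)\le1/x$.
\item[(b)] (Chernoff) A binomial variable $N$ with mean $n$ satisfies $\E[e^{\lambda N}]\le\exp((e^\lambda-1)n)$, $\Pr(N<n/2)\le e^{-n/8}$ and $\Pr(N>2n)\le e^{-n/3}$.
\item[(c)] If $I_t$ are adapted indicators with conditional means $\pi_t$, then $\Pr(\sum_tI_t>2\sum_t\pi_t+x)\le e^{-x}$. This holds because $\exp(\sum_{u\le t}(I_u-(e-1)\pi_u))$ is a supermartingale.
\item[(d)] (Hoeffding) A sum of $T$ independent variables in $[0,1]$ falls below its mean by more than $x$ with probability at most $e^{-2x^2/T}$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:anti}
For integers $1\le q\le m$, a sum of $m$ independent signs is at least $\sqrt{mq/8}$ with probability at least $e^{-3q}$.
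\end{lemma}

\begin{proof}
Split the signs into $q$ blocks, each of size at least $\lfloor m/q\rfloor\ge m/(2q)$. The sum $Z$ of a block of size $m'$ has $\E[Z^2]=m'$ and $\E[Z^4]\le3m'^2$. The Paley--Zygmund inequality gives $\Pr(Z^2\ge m'/4)\ge3/16$. By symmetry, $\Pr(Z\ge\sqrt{m'}/2)\ge3/32>e^{-3}$. If this happens in every block, the total is at least $\frac q2\sqrt{m/(2q)}=\sqrt{mq/8}$.
\end{proof}

\end{document}
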